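\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Tails of Kuramoto--Sivashinsky solutions]
{The Kuramoto--Sivashinsky equation in one dimension: a short proof of the high-frequency tail estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the differentiated Kuramoto--Sivashinsky (KS) equation on $[-L,L]$ with periodic boundary conditions. We give a short proof of the estimate of Stanislavova and Stefanov for the high-frequency tails of a solution in terms of its $L^2$ bound, and in fact obtain exponential decay. The proof is a single induction over equally spaced frequency cutoffs. It uses the Cauchy--Schwarz inequality and the scalar equation satisfied by each Fourier coefficient. Bounds for the higher Sobolev norms follow at once.
\end{abstract}

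\maketitle

\section{Introduction}

The differentiated Kuramoto--Sivashinsky equation
\begin{equation}\label{ks}
\left\{\begin{array}{l}
u_t+u_{xxxx}+u_{xx}+uu_x=0,\\
u(t,x+2L)=u(t,x),\\
u(0,x)=u_0(x)
\end{array}\right.
\end{equation}
is a standard model for unstable flame fronts and for pattern formation. It is globally well posed \cite{NST,Tadmor}, and much work has gone into the size of
\[
H=\sup_{t\ge0}\|u(t,\cdot)\|_{L^2(-L,L)} .
\]
For solutions of mean zero, the $L^2$ norm at large times was shown to be $O(L^{8/5})$ in \cite{CEES1}, $O(L^{3/2})$ in \cite{BG} and $o(L^{3/2})$ in \cite{GO}. Recently Ingimarson, Kukavica and Xu \cite{IKX} obtained $O(L^{5/6})$.

We take $H<\infty$ as given and ask how fast the Fourier tails of $u$ decay. Write $u_{>M}$ for the part of the Fourier series of $u$ made of the modes $e^{i\pi kx/L}$ with $|k|>M$. The main result of Stanislavova and Stefanov \cite[Theorem 2]{SS} is that the tail beyond $M\sim 2^jH^{2/5}L$ decays like a Gaussian in $j$. Their proof combines energy estimates for dyadic tails, a frequency decomposition of the cubic term, Bernstein's inequality, and two Gronwall inductions, one for short and one for long times.

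Faster decay is known from the work on analyticity. Collet, Eckmann, Epstein and Stubbe \cite{CEES2} followed an exponentially weighted $L^2$ norm, as Foias and Temam \cite{FT} had done for the Navier--Stokes equations. They obtained a strip of analyticity of width $cL^{-16/25}$, which is the power $-2/5$ of their $L^2$ bound. Other proofs construct an analytic solution by iteration or contraction \cite{GK,BS,ALN}. These arguments have to show that an analytic norm is finite, close a nonlinear estimate for it on a short time interval, and then restart. Akrivis, Papageorgiou and Smyrlis \cite{APS} gave a spectral proof for equations with a global attractor, based on an induction and on a criterion for the growth of high derivatives.

The proof below needs no auxiliary norm, no energy estimate and no approximation or construction of solutions. Every tail that it considers is at most $H$ from the outset, and each is estimated directly by the preceding ones. By a solution we mean any $u\in C([0,\infty);L^2(-L,L))$ that satisfies \eqref{ks} in the sense of distributions, with $uu_x=\frac12(u^2)_x$. The mean of $u$ is arbitrary.

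\begin{theorem}\label{th1}
Let $L>0$, let $u$ be a solution of \eqref{ks}, and let
\begin{equation}\label{N}
\tau>0,\qquad N\ge 2\max(1,H^{2/5},\tau^{-1/4}).
\end{equation}
Then for all $t\ge\tau$ and $M\ge0$,
\begin{equation}\label{exp}
\|u_{>M}(t,\cdot)\|_{L^2}\le 2^{1-\pi M/(NL)}H .
\end{equation}
\end{theorem}

This contains the theorem of \cite{SS}, with explicit constants and for every $L$.

\begin{theorem}[Stanislavova--Stefanov]\label{th2}
Let $u$ be a solution of \eqref{ks} and put $H_*=\max(1,H)$, $C_0=2$, $C_1=3$. Then for all $t\ge0$ and $j\ge0$,
\begin{equation}\label{ss}
\|u_{>C_02^jH_*^{2/5}L}(t,\cdot)\|_{L^2}\le C_1^j\,2^{-\frac12\min(t,5/2)j^2}H .
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item In \cite{SS} the cutoff is written with $H$ in place of $H_*$, so for $H\ge1$ the statements agree. The proof there uses cutoffs $M\gg L$, which tacitly bounds $H$ from below. Such a bound is necessary: we show in Section \ref{small} that the estimate with $H$ in the cutoff fails as $H\to0$.
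\item The exponential decay and the scales $H^{2/5}$ and $\tau^{-1/4}$ in Theorem \ref{th1} are familiar from the works cited above. The contribution of this note is the proof.
\item The idea of an induction on tails comes from \cite{SS}, and \cite{APS} is the other close precedent. In \cite{SS} the tail at $M$ is compared with the tail at $M/2$, and the second factor of $u^2$ is bounded by means of $H$ alone. With equally spaced cutoffs we keep the decay of both factors, as in the classical method of majorants. The summable waiting times that we use are borrowed from the De Giorgi--Moser iteration.
\end{itemize}

The bounds for higher Sobolev norms take the following form.

\begin{corollary}\label{cor}
Assume \eqref{N}. Then for all $t\ge\tau$ and $s>0$,
\[
\|e^{|\partial_x|/(2N)}u(t,\cdot)\|_{L^2}\le3H,
\qquad
\||\partial_x|^su(t,\cdot)\|_{L^2}\le3(sN)^sH .
\]
In particular, $\sup_{t\ge\delta}\|u(t,\cdot)\|_{H^s}\le C_{s,\delta}H_*^{2s/5}H$ for every $\delta>0$.
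\end{corollary}

No result from the literature is used in the proofs of these three statements.

\section{Preliminaries}

\subsection{The equation for a Fourier coefficient}
Frequencies $\xi,\eta$ range over $(\pi/L)\mathbf Z$. Put
\[
a_\xi(t)=\frac1{\sqrt{2L}}\int_{-L}^Lu(t,x)e^{-i\xi x}\,dx,
\qquad
b_\xi(t)=\int_{-L}^Lu(t,x)^2e^{-i\xi x}\,dx .
\]
By Plancherel's identity, $\sum_\xi|a_\xi|^2\le H^2$ and $b_\xi=\sum_\eta a_\eta a_{\xi-\eta}$. Testing \eqref{ks} against $e^{-i\xi x}$ gives
\begin{equation}\label{ode}
a_\xi'+(\xi^4-\xi^2)a_\xi=-\frac{i\xi}{2\sqrt{2L}}\,b_\xi .
\end{equation}
If $|\xi|\ge2$, then $\xi^4-\xi^2\ge\xi^4/2$. Integrating \eqref{ode} from $t'$ to $t\ge t'$, we get for such $\xi$
\begin{equation}\label{duh}
|a_\xi(t)|\le e^{-(t-t')\xi^4/2}|a_\xi(t')|
+\frac{1}{\sqrt{2L}\,|\xi|^3}\,\sup_{s\ge t'}|b_\xi(s)| .
\end{equation}

\subsection{A sum over high frequencies}
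Given $R>0$, let $m$ be the least integer with $\pi m/L\ge R$. Since $\sum_{k\ge m}k^{-6}\le m^{-6}+\frac15m^{-5}\le 2m^{-5}$,
\begin{equation}\label{sum}
\frac1{2L}\sum_{|\xi|\ge R}\xi^{-6}\le\frac2\pi\Big(\frac L{\pi m}\Big)^5\le R^{-5}.
\end{equation}

\section{Decay of the high-frequency tails}

\subsection{Proof of Theorem \ref{th1}}
For $n=0,1,2,\dots$ set
\[
T_n(t)=\Big(\sum_{|\xi|\ge nN}|a_\xi(t)|^2\Big)^{1/2},
\qquad t_n=\frac{n}{n+1}\,\tau .
\]
We prove by induction on $n$ that
\begin{equation}\label{claim}
T_n(t)\le2^{-n}H\qquad\text{for all }t\ge t_n .
\end{equation}
As $t_n<\tau$, the choice $n=\lfloor\pi M/(NL)\rfloor$ then gives \eqref{exp}.

The case $n=0$ is the definition of $H$. Let $n\ge1$, assume \eqref{claim} for all smaller indices, and let $|\xi|\ge nN$. Group the terms of $b_\xi=\sum_\eta a_\eta a_{\xi-\eta}$ by the value of $k=\min(\lfloor|\eta|/N\rfloor,n-1)$. In the $k$th group,
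\[
|\eta|\ge kN,\qquad|\xi-\eta|\ge(n-1-k)N .
\]
(The second inequality is trivial for $k=n-1$, and otherwise follows from $|\eta|<(k+1)N$.) Applying Cauchy--Schwarz in each group, we obtain for $s\ge t_{n-1}$
\[
|b_\xi(s)|\le\sum_{k=0}^{n-1}T_k(s)\,T_{n-1-k}(s)\le n\,2^{1-n}H^2 .
\]

Now let $t\ge t_n$ and use \eqref{duh} with $t'=t_{n-1}$. Since $t-t'\ge\tau/(2n^2)$ and $\tau N^4\ge16$, the exponential there is at most $e^{-4n^2}\le4^{-n}$. Take the $\ell^2$ norm over $|\xi|\ge nN$. By \eqref{sum} and $N^{5/2}\ge4H$,
\[
T_n(t)\le4^{-n}H+\frac{n\,2^{1-n}H^2}{(nN)^{5/2}}
\le2^{-n}H\Big(\frac12+\frac{2H}{N^{5/2}}\Big)\le2^{-n}H .
\]
This completes the induction. \qed

\subsection{Proof of Theorem \ref{th2}}
If $t=0$ or $j\le1$, the right side of \eqref{ss} is at least $H$, because $3>2^{5/4}$. Otherwise apply Theorem \ref{th1} with
\[
\tau=t,\qquad N=2H_*^{2/5}\max(1,t^{-1/4}),\qquad M=2^{j+1}H_*^{2/5}L .
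\]
Then
\[
\frac{\pi M}{NL}=2^j\pi\min(1,t^{1/4})\ge2^j\min(t,5/2)\ge\tfrac12j^2\min(t,5/2).
\]
Since $2\le3^j$, \eqref{exp} implies \eqref{ss}. \qed

\section{Bounds for the higher Sobolev norms}

\subsection{Proof of Corollary \ref{cor}}
Sum over the shells $nN\le|\xi|<(n+1)N$ and use \eqref{claim}:
\[
\sum_\xi e^{|\xi|/N}|a_\xi(t)|^2\le H^2\sum_{n\ge0}e^{n+1}4^{-n}\le9H^2 .
\]
This is the first bound. The second follows from $|\xi|^s\le(sN)^se^{|\xi|/(2N)}$. For the last, take $\tau=\delta$ and equality in \eqref{N}. \qed

\subsection{Dependence on $L$}
By \cite[Theorem 2.1]{IKX}, a smooth solution of mean zero satisfies $\|u(t,\cdot)\|_{L^2}\le CL^{5/6}$ for $t\ge(2L)^{2/3}$, with an absolute constant $C$. Start the solution at that time and apply Corollary \ref{cor} with $\tau=1$. For $L\ge1$ we get
\[
\|u(t,\cdot)\|_{H^s}\le C_sL^{5/6+s/3},\qquad t\ge(2L)^{2/3}+1 .
\]

\section{The cutoff for small solutions}\label{small}

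Finally, we check that $H_*$ cannot be replaced by $H$ in \eqref{ss}, whatever the constants $C_0,C_1$. Fix $L$ and a frequency $\kappa\ge2$ in $(\pi/L)\mathbf Z$, and let $u$ be the smooth solution with $u_0=\varepsilon\sin\kappa x$. It has mean zero and, by uniqueness, period $2\pi/\kappa$. Only frequencies $|\xi|\ge2$ therefore occur, and
\[
\frac12\frac d{dt}\|u\|_{L^2}^2=\sum_\xi(\xi^2-\xi^4)|a_\xi|^2\le0 .
\]
Hence $H=\|u_0\|_{L^2}=\varepsilon\sqrt L$ and $|a_\kappa(0)|=H/\sqrt2$. From \eqref{ode} and $|b_\kappa|\le H^2$, for all small $\varepsilon>0$,
\[
\|u(1,\cdot)\|_{L^2}\ge|a_\kappa(1)|
\ge\frac{e^{-\kappa^4}}{\sqrt2}H-\frac{\kappa}{2\sqrt{2L}}H^2
\ge\frac{e^{-\kappa^4}}2H .
\]
Choose $j$ with $C_1^j2^{-j^2/2}<e^{-\kappa^4}/2$, and then take $\varepsilon$ so small that also $C_02^jH^{2/5}L<1$. The projection onto $|k|>C_02^jH^{2/5}L$ then leaves $u$ unchanged, and the proposed estimate fails at $t=1$.

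\end{document}
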